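# The largest open embedding dimension of an intersection complete code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs constructed intersection complete codes on $n$ neurons with open embedding dimension $\binom{n-1}{\lfloor (n-1)/2\rfloor}$. The best known upper bound was about twice this number. We prove that Jeffs' value is the exact maximum for all sufficiently large $n$, and we determine the maximal codewords of the extremal codes. We also prove that an intersection complete code whose codewords have size at most $k$ has open embedding dimension at most $\binom{3k}{k}$, whatever the number of neurons. This disproves a conjecture of Jeffs, Siegel, Staudinger and Wang. Finally, we asymptotically double the known lower bound in terms of $k$.

## 1. Known and new results

A *code* is a family $\mathcal C\subseteq 2^{[n]}$ containing $\emptyset$. Sets $U_1,\dots,U_n\subseteq\mathbb R^d$ *realize* $\mathcal C$ if
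$$\mathcal C=\{\{i:p\in U_i\}:p\in\mathbb R^d\}.$$
The least $d$ admitting a realization by open convex sets is $\operatorname{odim}(\mathcal C)$.

A code is *intersection complete* if it is closed under intersections. More generally, it is *max-intersection complete* if it contains all intersections of maximal codewords. It is *$k$-sparse* if all its codewords have size at most $k$. We write
$$w(m)=\binom{m}{\lfloor m/2\rfloor},\qquad U_\sigma=\bigcap_{i\in\sigma}U_i,\qquad \sigma+j=\sigma\cup\{j\}.$$

### Previous results

Cruz, Giusti, Itskov and Kronholm [1, Theorem 1.2] proved that a max-intersection complete code with $m$ maximal codewords satisfies
$$\operatorname{odim}(\mathcal C)\le\max\{2,m-1\}.\tag{1}$$

In the source paper, Jeffs [2] proved that if a simplicial complex $\Delta\subseteq2^{[n-1]}$ has $m\ge2$ facets, then the intersection complete code $\mathcal S_\Delta=(\Delta*n)\cup\{[n-1]\}$ has open embedding dimension $m$.

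Let $D(n)$ be the largest open embedding dimension of an intersection complete code on $n$ neurons. These results and Sperner's theorem give, for $n\geq 3$,
$$w(n-1)\le D(n)\le w(n)-1=(2-o(1))\,w(n-1).\tag{2}$$

Let $f(k)$ be the supremum of $\operatorname{odim}$ over $k$-sparse intersection complete codes, on any number of neurons. For *closed* realizations, Jeffs [2] proved the upper bound $2k-1$. For open realizations, his examples give $f(k)\ge w(k)$.

It is known that $f(2)=3$ [4]. For $k\ge3$, finiteness of $f(k)$ was open. Jeffs, Siegel, Staudinger and Wang [5] showed that the Fano plane code has open embedding dimension between $4$ and $6$. They conjectured that the codes of Steiner triple systems, consisting of the triples, the singletons and $\emptyset$, have unbounded open embedding dimension.

These are the best bounds I know of; the account of the literature beyond [2] is from memory.

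### New results

**Theorem A.** For all sufficiently large $n$, every max-intersection complete code $\mathcal C\subseteq2^{[n]}$ has $\operatorname{odim}(\mathcal C)\le w(n-1)$. Consequently
$$D(n)=\binom{n-1}{\lfloor (n-1)/2\rfloor}.$$
Moreover:

1. If $\operatorname{odim}(\mathcal C)=w(n-1)$, then, after relabelling, the maximal codewords are $[n-1]$ and the sets $T+n$, where $T$ runs over a middle layer of $2^{[n-1]}$.
2. If no maximal codeword has size $n-1$, then $\operatorname{odim}(\mathcal C)\le(7/8+o(1))\,w(n-1)$.

**Theorem B.** Every $k$-sparse max-intersection complete code, $k\geq1$, has $\operatorname{odim}\le\binom{3k}{k}$. For $k\ge3$,
$$2\binom{k}{\lfloor (k-1)/2\rfloor}-2\ \le\ f(k)\ \le\ \binom{3k}{k}.$$

Thus $f(k)=2^{\Theta(k)}$, and the lower bound is $(2-o(1))w(k)$. Every Steiner triple system code has an open convex realization in $\mathbb R^{84}$, so the conjecture of [5] is false.

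I do not compute the threshold for $n$ in Theorem A, and the base of the exponential growth of $f(k)$ remains undetermined.

Both upper bounds come from a linear-algebraic criterion for open realizability, which we prove first.

## 2. A criterion for open realizability

Let $\mathcal C$ be max-intersection complete, and let $X$ be its set of maximal codewords. The case $|X|=1$ is covered by (1), so assume $|X|\ge2$.

Let $\Delta$ be the family of all subsets of members of $X$. Let $\mathcal L$ consist of $\emptyset$ and all intersections of nonempty subfamilies of $X$. Then
$$X\subseteq\mathcal L\subseteq\mathcal C\subseteq\Delta.$$
For nonempty $\sigma\in\Delta$, let $\bar\sigma$ be the least member of $\mathcal L$ containing $\sigma$.

Call $F\in\mathcal L$ *dependent* if $F=\bar\sigma$ for some nonempty $\sigma\subsetneq F$. A *critical pair* is a pair $(G,F)$ with $G\in X$, $F$ dependent, and $F\subseteq G$. We call $x\cap G$ the *trace* of $x$ on $G$.

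A *test* for $(G,F)$ is a function $h:X\to\mathbb R$, together with a *label* $c\in\mathcal L$, such that
$$F\not\subseteq c,\qquad\text{and}\qquad h(x)>0\ \Longrightarrow\ x\cap G\subseteq c.$$
A linear space $V\subseteq\mathbb R^X$ *resolves* $(G,F)$ if it contains finitely many tests for $(G,F)$ whose sum is nonnegative on $X$ and positive at every $x\not\supseteq F$.

**Theorem 2.1.** Let $V\subseteq\mathbb R^X$ be a linear space such that:

- $V$ contains the constants;
- for each $i\in[n]$, $V$ contains a function $g_i\ge0$ with $g_i(x)=0$ if and only if $i\in x$;
- $V$ resolves every critical pair.

Then $\operatorname{odim}(\mathcal C)\le\dim V$.

**Proof.** Identify each $x\in X$ with its evaluation functional in $V^*$, and let $P$ be the convex hull of these points. This polytope has dimension $e=\dim V-1\ge1$. Identify its affine hull with $\mathbb R^e$. Members of $V$ are affine functions on $P$, so linear inequalities between them that hold on $X$ also hold on $P$. Put $g_\sigma=\sum_{i\in\sigma}g_i$.

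*Rules and constants.* For each critical pair $(G,F)$, fix a resolving list of tests. We may assume it is nonempty, since the zero function is a test with label $\emptyset$. Scale the list so that its average is at least $g_F$ on $X$.

A *rule* is a triple $(E,c,h)$ in which $h$ belongs to the list of some critical pair $(G,F)$, its label is $c$, and $E\in\mathcal L$ satisfies $F\subseteq E\subseteq G$. There are finitely many rules, and they have two properties.

- **(R1)** If $(E,c,h)$ is a rule and $x\in X$ meets $E\setminus c$, then $h(x)\le0$.
- **(R2)** If $F$ is dependent, $F\subseteq E\in\mathcal L$, and $\mu\in P$, then some rule $(E,c,h)$ has $F\not\subseteq c$ and $h(\mu)\ge g_F(\mu)$.

Choose $K\ge1$ so that the following hold on $X$, and hence on $P$:
$$
\begin{aligned}
h&\le Kg_j&&\text{for every rule }(E,c,h)\text{ and }j\in E\setminus c,\\
g_{\bar\sigma}&\le Kg_\sigma&&\text{for every nonempty }\sigma\in\Delta,\\
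g_\sigma&\ge1/K&&\text{for every }\sigma\notin\Delta.
\end{aligned}\tag{3}
$$
The first is possible by (R1). The second is possible because $g_\sigma$ and $g_{\bar\sigma}$ have the same zeros on $X$. In the third, $g_\sigma$ has no zero on $X$.

*The sets.* Put $t=1/(5nK^2)$. Let $U_i$ consist of the points $\mu\in\operatorname{int}P$ such that $g_i(\mu)<1/(nK)$ and
$$h(\mu)<t^{|E|}\bigl(g_E(\mu)+t^n\bigr)\quad\text{for every rule }(E,c,h)\text{ with }i\in E\setminus c.\tag{4}$$
These sets are bounded, open and convex. Let $\mathcal C'$ be their code. We claim that $X\subseteq\mathcal C'\subseteq\mathcal L$.

The last line of (3) gives $\mathcal C'\subseteq\Delta$. If $x\in X$ and $i\in x$, then $g_i(x)=0$, and (4) holds at $x$ by (R1). Interior points of $P$ close to $x$ therefore have a codeword containing $x$. By maximality, this codeword is $x$. Hence $X\subseteq\mathcal C'$.

Now suppose that a point $\mu$ has codeword $\sigma\notin\mathcal L$. Then $F=\bar\sigma$ is dependent. In what follows, all functions are evaluated at $\mu$.

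Given $E\in\mathcal L$ containing $F$, take the rule supplied by (R2). Since $c\in\mathcal L$ and $F\not\subseteq c$, we have $\sigma\not\subseteq c$. So (4) holds for this rule, and
$$g_F<t^{|E|}(g_E+t^n)\qquad\text{whenever }F\subseteq E\in\mathcal L.\tag{5}$$
Taking $E=F$ gives $g_F<2t^{n+1}<1/(nK)$.

Choose $j\in F\setminus\sigma$. We have $g_j<1/(nK)$ but $\mu\notin U_j$, so some rule $(E,c,h)$ with $j\in E\setminus c$ violates (4). By (3),
$$t^{|E|}(g_E+t^n)\le h\le Kg_j\le Kg_F.\tag{6}$$
Because this rule is violated, $\sigma$ is disjoint from $E\setminus c$. If $F\subseteq E$, this would give $\sigma\subseteq c$ and then $F\subseteq c$, contradicting $j\notin c$. Thus $F\not\subseteq E$.

By (6),
$$g_{E\cup F}+t^n\le 2Kt^{-|E|}g_F<4Kt<1/K.$$
Hence $E\cup F\in\Delta$. The set $E'=\overline{E\cup F}$ contains $F$ and has size at least $|E|+1$. Applying (5) to $E'$, and then (3), gives
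$$g_F<t^{|E|+1}K\,(g_{E\cup F}+t^n)\le2K^2t\,g_F\le g_F.$$
This contradiction proves the claim.

*Adding the missing codewords.* We use the cap-cutting argument of [1]. Choose an open ball $B\subseteq\mathbb R^{e+1}$, centred at the origin and containing every $U_i\times\{0\}$. Replace $U_i$ by $(U_i\times\mathbb R)\cap B$. This preserves the code.

For each $\sigma\in\mathcal C\setminus\mathcal C'$, choose $G\in X$ containing $\sigma$. Choose a closed halfspace $H_\sigma$ that cuts off a small nonempty cap of $B$ lying over the open set $U_G$. The caps can be taken pairwise disjoint and disjoint from $\mathbb R^e\times\{0\}$.

Remove $H_\sigma$ from the $i$-th set for every $i\notin\sigma$. The sets remain open and convex. The codeword on this cap changes from $G$ to $\sigma$, and all old codewords survive. We obtain a realization of $\mathcal C$ in dimension $e+1=\dim V$. ∎

## 3. Proof of Theorem B

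### The upper bound

We use squared polynomials, as in the classical proof that cyclic polytopes are neighborly. For $x\in X$, write
$$q_x(T)=\prod_{j\in x}(1-T/j)=1+a_1(x)T+\dots+a_k(x)T^k.$$
Let $V$ consist of the functions on $X$ given by polynomials of degree at most $2k$ in $a_1,\dots,a_k$. Then $\dim V\le\binom{3k}{k}$. The function $g_i(x)=q_x(i)^2$ has degree at most two, is nonnegative, and vanishes exactly when $i\in x$.

Let $(G,F)$ be a critical pair. For each $x_0\in X$ with $x_0\not\supseteq F$, put $c=x_0\cap G$. The function
$$\prod_{j\in G\setminus c}g_j\in V$$
is a nonnegative test with label $c$, and it is positive at $x_0$. These tests resolve $(G,F)$, so Theorem 2.1 applies. ∎

### The lower bound

We extend Jeffs' construction to several sunflowers and show that their contributions add. We use the following result.

**Sunflower theorem** (Jeffs [3]; also stated in [2]). Let $e\ge1$, and let $A_1,\dots,A_{e+1}\subseteq\mathbb R^e$ be open convex sets whose pairwise intersections all equal the same nonempty set $A$. If $y_i\in A_i$ for all $i$, then $\operatorname{conv}\{y_1,\dots,y_{e+1}\}$ meets $A$.

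**Proposition 3.1.** Let $\Delta_1,\dots,\Delta_r$ be simplicial complexes on disjoint sets $G_1,\dots,G_r$, where $\Delta_j$ has $m_j\ge2$ facets. Let $v$ be a new vertex, and let $*$ denote the simplicial join. Then
$$\mathcal S=(\Delta_1*\dots*\Delta_r*v)\cup\{G_1,\dots,G_r\}$$
is intersection complete, and $\operatorname{odim}(\mathcal S)\ge\sum_j(m_j-1)$.

**Proof.** The join is closed under taking subsets and the $G_j$ are disjoint, so $\mathcal S$ is intersection complete. Take an open convex realization in $\mathbb R^d$.

Fix $j$. The sets $U_a$, for facets $a$ of $\Delta_j$, have all pairwise intersections equal to $U_{G_j}$. This set is nonempty and disjoint from $U_v$.

It follows that any points $y_a\in U_a\cap U_v$, one for each facet $a$ of $\Delta_j$, are affinely independent. Otherwise, together with a point of $U_{G_j}$, they would span a flat of dimension $e$ with $1\le e\le m_j-1$. The sunflower theorem inside this flat would then give a point of $U_{G_j}\cap U_v$.

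For each tuple of facets $c=(c_1,\dots,c_r)$, choose $p_c\in U_{c_1}\cap\dots\cap U_{c_r}\cap U_v$. Let $H_j$ be the space of real vectors indexed by the facets of $\Delta_j$ and having coordinate sum zero. On the sphere
$$\Bigl\{u\in\bigoplus_jH_j:\ \max_j\|u_j\|_1=2\Bigr\},$$
define probability vectors $\pi_j^u$ and a continuous map $\Phi$ to $\mathbb R^d$ by
$$\pi_j^u(a)=\max\{u_j(a),0\}+\frac{1-\|u_j\|_1/2}{m_j},\qquad
\Phi(u)=\sum_c\Bigl(\prod_j\pi_j^u(c_j)\Bigr)p_c.$$

If $d<\sum_j(m_j-1)$, the Borsuk–Ulam theorem gives $u$ with $\Phi(u)=\Phi(-u)$. Choose $j$ with $\|u_j\|_1=2$, and group the terms by $c_j$. Then $\Phi(u)$ is a convex combination of points $y_a\in U_a\cap U_v$ with $u_j(a)>0$, while $\Phi(-u)$ is such a combination with $u_j(a)<0$. This contradicts affine independence. ∎

Take $r=2$ and $|G_1|=|G_2|=k$. Let $\Delta_j$ consist of the subsets of $G_j$ of size at most $\lfloor(k-1)/2\rfloor$. The resulting code is $k$-sparse and gives the lower bound in Theorem B. ∎

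## 4. Proof of Theorem A

Put $M=w(n)$, and note that $M\le2w(n-1)$. The main work is the following estimate.

**Proposition 4.1.** Uniformly over max-intersection complete codes $\mathcal C\subseteq2^{[n]}$ whose codewords have size at most $n-2$,
$$\operatorname{odim}(\mathcal C)\le(7/16+o(1))M.$$

**Deduction of Theorem A.** If $[n]\in\mathcal C$, then (1) gives $\operatorname{odim}(\mathcal C)\le2$. Together with Proposition 4.1, this proves assertion 2.

In the remaining case we may assume that $[n-1]$ is a maximal codeword. Every other maximal codeword then has the form $T+n$, and these sets $T$ form an antichain in $2^{[n-1]}$. Sperner's theorem and (1) give $\operatorname{odim}(\mathcal C)\le w(n-1)$. Equality requires an antichain of size $w(n-1)$, which is a full middle layer by the equality case of Sperner's theorem. The lower bound on $D(n)$ is Jeffs' bound in (2). ∎

We now prove Proposition 4.1, using the notation of Section 2 with
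$$g_i(x)=\mathbf 1[i\notin x].$$
Fix an integer $s_0\ge1$ and put $\varepsilon=2^{-s_0}$. All asymptotic estimates are for $n\to\infty$ with $s_0$ fixed, and are uniform in everything else.

Call $G\in X$ *large* if $|G|>2n/3$, and *small* otherwise. We use the standard estimates
$$w(m)\sim2^m\sqrt{\frac{2}{\pi m}},\qquad \sum_{j\le n/3+2}\binom nj=O(1.9^n).$$
In particular, there are $O(1.9^n)$ large codewords.

Steps 1–3 use only $o(M)$ dimensions to reduce the problem to interpolation on certain subsets of $X$. Steps 4–5 bound the cost of that interpolation.

### Step 1. Small codewords

Let $V_1$ consist of the polynomials of degree at most $n/3+2$ in $g_1,\dots,g_n$. Since $g_i^2=g_i$, we have $\dim V_1=o(M)$.

We claim that $V_1$ resolves every critical pair $(G,F)$ with $G$ small. For each trace $c=x\cap G$ with $x\in X$ and $x\not\supseteq F$, define
$$
h_c=\begin{cases}
\displaystyle\prod_{j\in G\setminus c}g_j,&|c|>|G|/2,\\[3ex]
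\displaystyle g_F\cdot\Bigl(1-\sum_{j\in G\setminus c}(1-g_j)\Bigr)\prod_{j\in c}(1-g_j),&|c|\le|G|/2.
\end{cases}
$$
Each $h_c$ lies in $V_1$ and is a test with label $c$. It vanishes when $x\supseteq F$, is positive when $x\cap G=c$, and can be negative only when $x\cap G\supsetneq c$. Thus, for sufficiently large $\Lambda$, the tests $\Lambda^{|c|}h_c$ resolve $(G,F)$.

### Step 2. A common supply of tests for large codewords

For large $G$ and $i\in G$, define the down-closed family
$$\mathcal K_{G,i}=\{y:\ y\subseteq x\cap G\text{ for some }x\in X\text{ with }i\notin x\}.$$
Call a member $y$ of a down-closed family *exposed* if fewer than $n^{3/4}$ of its one-element extensions $y+j$ belong to the family.

Given $\mathcal T\subseteq2^{[n]}$, let $Y_{G,i}$ be the set of $x\in X$ for which some $j\in G\setminus x$ satisfies
$$(x\cap G)+j\in\mathcal K_{G,i}\qquad\text{and}\qquad G\setminus(x+j)\in\mathcal T.\tag{7}$$
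No member of $Y_{G,i}$ contains $i$. Call $x\in X$ *exceptional for $(G,i)$* if $i\notin x$, the trace $x\cap G$ is not exposed in $\mathcal K_{G,i}$, and $x\notin Y_{G,i}$.

**Lemma 4.2.** For large $n$, there is a family $\mathcal T$ of size $o(M)$ such that each $(G,i)$ has at most $2M/n^2$ exceptional codewords.

**Proof.** Include each subset of $[n]$ in $\mathcal T$ independently with probability $n^{-2/3}$. With probability at least $1/2$,
$$|\mathcal T|\le2^{n+1}n^{-2/3}=o(M).$$

Fix $(G,i)$, and let $N$ count its exceptional codewords. If $i\notin x$ and $x\cap G$ is not exposed, there are at least $n^{3/4}$ independent chances to satisfy (7). Since $|X|\le M$,
$$\mathbb EN\le Me^{-n^{1/12}}\le M/n^2$$
for large $n$.

The variable $N$ depends only on the choices for sets $\tau\subseteq G$. Changing one such choice affects only codewords whose trace is $G\setminus\tau$ with one element removed. There are at most $n2^{n-|G|}$ of these.

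McDiarmid's inequality [6] states that if changing the $\ell$-th independent variable changes $N$ by at most $b_\ell$, then
$$\Pr(N\ge\mathbb EN+\lambda)\le\exp\Bigl(-2\lambda^2\Big/\sum_\ell b_\ell^2\Bigr).$$
Here $\sum b_\ell^2\le n^22^{2n-|G|}\le n^22^{4n/3}$. Therefore
$$\Pr(N>2M/n^2)\le\exp\left(-\frac{2M^2}{n^62^{4n/3}}\right).$$
This is doubly exponentially small. A union bound over at most $n2^n$ pairs $(G,i)$ finishes the proof. ∎

Fix such a family $\mathcal T$. Let $V_2$ be spanned by the functions
$$u_\tau(x)=\mathbf 1[x\cap\tau=\emptyset]\quad(\tau\in\mathcal T),\qquad
\mathbf 1_{Y_{G,i}}\quad(G\text{ large},\ i\in G).$$
Then $\dim V_2=o(M)$.

### Step 3. Reduction to interpolation

For a critical pair $(G,F)$ with $G$ large, put
$$Z=Z(G,F)=X\setminus\bigcup_{i\in F}Y_{G,i}.$$

**Lemma 4.3.** Let $W\subseteq\mathbb R^X$ be a linear space. Suppose that every function on $Z$ depending only on the trace $x\cap G$ extends to a member of $W$. Then $V_2+W$ resolves $(G,F)$.

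**Proof.** The function $b=\sum_{i\in F}\mathbf 1_{Y_{G,i}}\in V_2$ vanishes on $Z$ and is positive elsewhere.

For each trace $y\not\supseteq F$ of a member of $Z$, choose $f_y\in W$ that agrees on $Z$ with $\mathbf 1[x\cap G=y]$. For large $\Lambda$, the function $f_y-\Lambda b$ is a test with label $y$. On $Z$, these tests sum to $\mathbf 1[x\not\supseteq F]$.

Now let $x\notin Z$. Choose $i\in F$ and $j$ satisfying (7), and put $\tau=G\setminus(x+j)\in\mathcal T$. Since $G\setminus\tau\in\mathcal K_{G,i}$, some $c\in\mathcal L$ contains $G\setminus\tau$ and omits $i$. Thus $u_\tau$ is a nonnegative test with label $c$, and $u_\tau(x)=1$.

Adding sufficiently large multiples of these nonnegative tests makes the sum positive at every point outside $Z$, without decreasing it on $Z$. ∎

### Step 4. Counting the interpolation points

For sets $R\subseteq B\subseteq[n]$ with $|B|$ bounded, Sperner's theorem gives
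$$|\{x\in X:x\cap B=R\}|\le w(n-|B|)=(1+o(1))2^{-|B|}M.\tag{8}$$
We also need a variant of Lubell's chain argument [7].

**Lemma 4.4.** A down-closed family on $m$ elements, where $n/2\le m\le n$, has at most $(1+o(1))w(m)$ exposed members.

**Proof.** There are $o(w(m))$ sets of size greater than $2m/3$. Let $y$ be exposed with $|y|\le2m/3$. The probability that $y$ is the last member of the family on a uniformly random maximal chain is at least
$$\binom m{|y|}^{-1}\left(1-\frac{n^{3/4}}{m-|y|}\right)\ge\frac{1-o(1)}{w(m)}.$$
These events are disjoint for different $y$. ∎

Fix a critical pair $(G,F)$ with $G$ large. Write $F=\bar\sigma$ with $\emptyset\ne\sigma\subsetneq F$. Choose $j\in F\setminus\sigma$ and a set $S\subseteq\sigma$ of size $s=\min\{|\sigma|,s_0\}$. Thus $s\ge1$, $j\notin S$, and $S+j\subseteq G$.

Obtain $Z'$ from $Z=Z(G,F)$ by deleting:

- all codewords exceptional for $(G,i)$ for some $i\in S$;
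- all codewords containing $S$ but not $j$.

If $S=\sigma$, there are no codewords of the second kind. Otherwise $s=s_0$, and (8) bounds their number. With Lemma 4.2, this gives
$$|Z\setminus Z'|\le(\varepsilon+o(1))M.\tag{9}$$

**Lemma 4.5.** Suppose $S+j\subseteq B\subseteq[n]$ and $|B|\le s_0+3$. For $R\subseteq B$, put
$$Z'_R=\{x\in Z':x\cap B=R\},\qquad a=|[n]\setminus(G\cup B)|.$$

1. If $S\subseteq R$, then $|Z'_R|\le(1+o(1))2^{-|B|}M$, and $Z'_R$ is empty unless $j\in R$.
2. If $S\not\subseteq R$, then the members of $Z'_R$ have at most $(1+o(1))w(|G\setminus B|)$ distinct traces on $G$. Moreover,
$$|Z'_R|\le(\beta+o(1))2^{-|B|}M,$$
where we may take $\beta=1/2$ if $a\ge1$, and $\beta=3/8$ if $a\ge3$.

**Proof.** The first assertion follows from (8) and the definition of $Z'$.

For the second, choose $i\in S\setminus R$ and put $m=|G\setminus B|$, so $m\ge n/2$ for large $n$. Each $x\in Z'_R$ omits $i$, lies outside $Y_{G,i}$, and is not exceptional for $(G,i)$. Hence $x\cap G$ is exposed in $\mathcal K_{G,i}$. It follows that $x\cap(G\setminus B)$ is exposed in
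$$\{z\subseteq G\setminus B:\ z\cup(R\cap G)\in\mathcal K_{G,i}\}.$$
Lemma 4.4 now bounds the number of traces.

Members of $Z'_R$ with the same trace form an antichain on the remaining $a$ coordinates. Since $m+a+|B|=n$,
$$|Z'_R|\le(1+o(1))w(m)w(a)
=(1+o(1))\,2^{-|B|}M\sqrt{\frac nm}\,\frac{w(a)}{2^a}.$$
The sequence $w(a)/2^a$ is nonincreasing and tends to zero. It equals $1/2$ at $a=1$ and $3/8$ at $a=3$. If $a\le\sqrt n$, then $\sqrt{n/m}=1+o(1)$. If $a>\sqrt n$, then $\sqrt{n/m}\le\sqrt2$ and $w(a)/2^a=o(1)$. The bound follows in both cases. ∎

### Step 5. The interpolation space

Put
$$D_1=\lceil(5/16+2\varepsilon)M\rceil,\qquad D_2=\lceil(1/8+2\varepsilon)M\rceil.$$
For large $n$, we construct a space $W$ of dimension at most $D_1+D_2$ that satisfies the hypothesis of Lemma 4.3 for every critical pair with $G$ large.

We use the following observation. Suppose that a space of functions on $X$ restricts to a subspace of codimension at most $D$ in $\mathbb R^Z$, for each of finitely many sets $Z\subseteq X$. Then adding $D$ generic functions makes all these restrictions surjective. Indeed, for each $Z$ the unsuccessful choices lie in a proper algebraic subset.

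**Case I: every codeword has size at most $n-3$.**

Apply Lemma 4.5 with $B=S+j$, so that $a\ge3$. Summing over $R$ gives
$$\frac{|Z'|}{M}\le2^{-s-1}+\frac38(1-2^{-s})+o(1)\le\frac7{16}+o(1).$$
By (9), every set $Z(G,F)$ has size at most $D_1+D_2$. Take $W$ to be the span of $D_1+D_2$ generic functions.

**Case II: $G_0=[n]\setminus\{p,q\}$ belongs to $X$, for some $p\ne q$.**

Every other member of $X$ meets $\{p,q\}$. Since $X$ is an antichain, the fibres of $x\mapsto x\cap G_0$ have size at most two. Those of size two have the form $\{y+p,y+q\}$; call them *twin pairs*. We prove three estimates.

*(a) Each $Z=Z(G_0,F)$ has at most $D_1$ distinct traces on $G_0$.*

Apply Lemma 4.5 with $B=S+j$. The members of $Z'$ not containing $S$ have at most
$$\left(\tfrac14(1-2^{-s})+o(1)\right)M$$
traces. All remaining members contain $S+j$ and, apart from $G_0$, meet $\{p,q\}$. By (8), there are at most $(\tfrac34\,2^{-s-1}+o(1))M$ of them. Since
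$$\tfrac14(1-2^{-s})+\tfrac34\,2^{-s-1}\le\tfrac5{16},$$
assertion (a) follows from (9).

*(b) If $G\ne G_0$ is large, then $|Z(G,F)|\le D_1+D_2$.*

Take $B=S\cup\{j,p,q\}$. The complement of $G$ has at least two elements, differs from $\{p,q\}$, and is disjoint from $S+j$. Hence $a\ge1$.

Let $R$ be a uniformly random subset of $B$, and define
$$\rho(R)=\mathbf 1[S+j\subseteq R]+\tfrac12\,\mathbf 1[S\not\subseteq R].$$
Lemma 4.5 says that $|Z'_R|\le(\rho(R)+o(1))2^{-|B|}M$. Also $\mathbb E\rho=1/2$.

The patterns $R$ disjoint from $\{p,q\}$ account for at most one codeword, namely $G_0$. Their contribution to $\mathbb E\rho$ is at least
$$\tfrac12\Pr\bigl(R\cap\{p,q\}=\emptyset,\ S\not\subseteq R\bigr)\ge\tfrac1{16}.$$
Therefore $|Z'|\le(7/16+o(1))M$, and (b) follows from (9).

*(c) If $G\ne G_0$ is large, then $Z(G,F)$ contains at most $D_2$ twin pairs.*

Keep the notation of (b), and choose $r\in\{p,q\}\setminus\{j\}$. Each twin pair has exactly one member with $x\cap\{p,q\}=\{r\}$.

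Condition on the event $R\cap\{p,q\}=\{r\}$, which has probability $1/4$. Since $j\notin S+r$, the conditional probability of $S+j\subseteq R$ is at most half that of $S\subseteq R$. So the conditional expectation of $\rho$ is at most $1/2$.

Thus at most $(1/8+o(1))M$ members of $Z'$ satisfy $x\cap\{p,q\}=\{r\}$. Assertion (c) follows from (9).

*Construction of $W$.* Choose an injection $\theta:2^{G_0}\to\mathbb R$, and put
$$W_1=\{x\mapsto Q(\theta(x\cap G_0)):\ Q\in\mathbb R[T],\ \deg Q<D_1\}.$$
By (a) and polynomial interpolation, $W_1$ satisfies the hypothesis of Lemma 4.3 for every critical pair $(G_0,F)$.

Now let $Z=Z(G,F)$ with $G\ne G_0$ large, and suppose that $Z$ contains $\nu$ twin pairs. Its members have $|Z|-\nu$ distinct traces on $G_0$. The restriction of $W_1$ to $Z$ therefore has dimension $\min\{D_1,|Z|-\nu\}$. By (b) and (c), its codimension is
$$\max\{|Z|-D_1,\nu\}\le D_2.$$
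Adding $D_2$ generic functions to $W_1$ gives the required space $W$.

### Conclusion

In both cases, $V=V_1+V_2+W$ contains the constants and all the $g_i$. It resolves every critical pair, by Step 1 and Lemma 4.3. Theorem 2.1 gives
$$\operatorname{odim}(\mathcal C)\le\dim V\le\left(\frac7{16}+4\varepsilon+o(1)\right)M.$$
Since $\varepsilon=2^{-s_0}$ can be arbitrarily small, this proves Proposition 4.1 and completes the proof of Theorem A. ∎
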